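\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{bm}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\boldmath Primordial black hole formation from nonspherical domain walls: an analytic criterion in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the collapse of nonspherical closed domain walls analytically in general relativity. We consider a thin wall with a flat interior, released from rest, whose Schwarzschild radius $R_s$ is small compared with its radius $R_0$. We derive the condition for the wall to be trapped before it intersects itself. No symmetry is assumed, and the strong-field stage is treated nonlinearly. For a spheroid with semi-axes $a>c$, the threshold is $a-c=2R_s$ in the prolate case, and lies between $1.19R_s$ and $1.22R_s$ in the oblate case. Every triaxial ellipsoid with $a-c<2R_s/3$ is trapped. The collapse erases the multipoles $l=3,7,11,\dots$ at linear order, so these are tolerated up to a relative amplitude of order $(R_s/R_0)^{1/2}$ instead of $R_s/R_0$. Assuming cosmic censorship, we also bound the black hole mass from below. It exceeds 85\% of the wall energy for all oblate walls with $a-c<1.19R_s$.
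}

\maketitle
\flushbottom

\section{Introduction}

Domain walls appear when a discrete symmetry is spontaneously broken in the early universe \cite{ZKO,Kibble}. Besides the extended network, the transition leaves closed walls. Such a wall contracts under its tension and concentrates its energy in a small region, so it is a possible seed of a primordial black hole (PBH) \cite{IS,Widrow2,DGV,DK}.

For a spherical wall, the obstacle to PBH formation is the wall thickness. Dunsky and Kongsore \cite{DK} obtained a criterion by comparing the Schwarzschild radius with the Lorentz-contracted thickness. Kitajima \cite{Kitajima} tested it with numerical relativity, and inferred that more than 80\% of the wall energy enters the black hole.

Walls produced in a phase transition are not spherical, however, and for a large wall the shape matters more than the thickness. Widrow \cite{Widrow1} showed that linear perturbations grow relative to the radius. Ref.~\cite{DK} measured the compression of ellipsoidal walls with flat-space lattice simulations. Refs.~\cite{EHHS,BP} showed, also without gravity, that a generic wall moves like a light front at late times and develops cuspidal singularities. With gravity included, Ref.~\cite{Kitajima} found black holes for spheroids with axis ratios up to 1.5, at one value of the tension and of the area. It left the formation criterion and the collapse fraction of nonspherical walls open.

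In this paper, we derive a criterion and a bound on the collapse fraction for thin walls with $R_s\ll R_0$. This regime is hard to simulate, because the Lorentz factor reaches $(R_0/R_s)^2$. We show that the last stage of the collapse converges to a null shell of the kind introduced by Penrose and Gibbons \cite{Penrose,Gibbons}. Trapped surfaces on such shells were studied in Refs.~\cite{BIL,Tod,PTW}, where the shape and density of the shell are chosen freely. Here both are computed from the initial wall, which turns the trapping condition into a condition on the initial shape and the tension.

The rest of the paper is arranged as follows. Sec.~\ref{sec:model} introduces the model and states the criterion. Sec.~\ref{sec:setup} sets up the equations. Sec.~\ref{sec:results} derives the criterion, evaluates it for ellipsoids, and bounds the collapse fraction. Sec.~\ref{sec:discussion} discusses the results and their limits.

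\section{PBH formation from domain walls}\label{sec:model}

\subsection{Domain wall model}

For a real scalar field with potential $V=\lambda(\phi^2-v^2)^2/4$, the wall has thickness $\delta_{\rm DW}=(\sqrt{\lambda/2}\,v)^{-1}$ and tension $\sigma=4v^2/(3\delta_{\rm DW})$. We work in the thin-wall limit, where only $\sigma$ enters, so the results apply to other potentials too. A nearly spherical wall of radius $R_0$ at rest has energy $M\simeq4\pi\sigma R_0^2$. We define
\begin{align}
R_s=8\pi G\sigma R_0^2\simeq 2GM,\qquad
\mu=\frac{R_s}{R_0}=\frac43\frac{v^2}{M_{\rm pl}^2}\frac{R_0}{\delta_{\rm DW}},
\end{align}
where $M_{\rm pl}^2=1/(8\pi G)$. Our small parameter is $\mu$. As in Ref.~\cite{Kitajima}, there is no cosmic fluid and no potential bias.

We also take the interior of the wall to be flat, that is, free of gravitational waves. Sec.~\ref{sec:junction} shows that this is consistent with the exact Einstein equations. Appendix~\ref{app:validity} estimates the effects of the thickness and of interior waves.

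\subsection{PBH formation criterion}\label{sec:criterion}

Let the initial shape be $r=R_0+\sum_l\zeta_l(\bm n)$, where $\bm n$ is a unit vector, $\zeta_l$ is a spherical harmonic of degree $l$, and the sum is finite. Define
\begin{align}\label{eq:h}
h=\sum_{l\ge2}T_l\,\zeta_l,\qquad
T_l=\frac{\Gamma(\frac12)\,\Gamma(\frac54)}{\Gamma(1+\frac l4)\,\Gamma(\frac{3-l}4)} .
\end{align}
Thus $T_2=\frac12$, $T_3=0$, $T_4\simeq-0.33$, $T_5=-\frac25$, $T_6=-\frac14$ and $T_7=0$.

We write $\nabla$, $\Delta$ and $\langle\cdot\rangle$ for the derivative, Laplacian and average on the unit sphere. For a function $s(\bm n)$, which will label a cross-section of the wall's history, set
\begin{align}
B_{ij}&=\nabla_i\nabla_jh+(h+s)\delta_{ij},\\
\cR[s]&=\tfrac12\tr B\,\big(1+|B^{-1}\nabla s|^2\big)-\nabla\cdot\big(\det B\;B^{-2}\nabla s\big).\label{eq:R}
\end{align}
For a round section of a spherical wall, $\cR$ is just its radius. We call a smooth $s$ \emph{admissible} if $s>s_*$ everywhere, where
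\begin{align}\label{eq:sstar}
s_*(\bm n)=\sup_{\bm n'\ne\bm n}\frac{\bm\xi(\bm n)\cdot\bm n'-h(\bm n')}{1-\bm n\cdot\bm n'},\qquad
\bm\xi=\nabla h+h\,\bm n .
\end{align}
Admissible sections are those that precede all caustics and self-intersections. The criterion is
\begin{align}\label{eq:crit}
\boxed{\;R_c[h]<R_s,\qquad R_c[h]\equiv\inf_{s>s_*}\ \max_{\bm n}\ \cR[s]\;}
\end{align}
Note that $R_c$ scales linearly with the amplitude of $h$.

The precise statement is as follows. Hold $\zeta_l/R_s$ fixed and let $\mu\to0$. If (\ref{eq:crit}) holds, then for all sufficiently small $\mu$ the wall has a closed trapped section, and it is smooth and embedded up to that section. If $R_c>R_s$, every admissible section, held fixed in units of $R_s$, fails to be trapped for small $\mu$.

Table~\ref{tab} gives the result for ellipsoids. A trapped surface signals a black hole under the usual assumption of cosmic censorship \cite{HE}. When (\ref{eq:crit}) fails, we do not exclude a black hole that forms after the wall has crossed itself.

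\begin{table}[tbp]
\centering
\begin{tabular}{lcc}
\hline
Initial shape & Trapped & No admissible trapped section\\
\hline
Prolate, $a>b=c$ & $a-c<2R_s$ & $a-c>2R_s$\\
Oblate, $a=b>c$ & $a-c<1.19R_s$ & $a-c>1.22R_s$\\
Triaxial, $a\ge b\ge c$ & $2(R_0-c)+\frac12(a-R_0)<R_s$ & $R_0-c>R_s$\\
\hline
\end{tabular}
\caption{\label{tab}The criterion for ellipsoids as $\mu\to0$, with $R_0=(a+b+c)/3$.}
\end{table}

\section{Analytic setup}\label{sec:setup}

From here on we set $R_0=1$, so that $8\pi G\sigma=\mu$.

\subsection{Junction conditions}\label{sec:junction}

Let $\hat g_{\alpha\beta}$ be the induced metric of the worldvolume and $N$ its outward unit normal. Let $K^\mp_{\alpha\beta}=\nabla_\alpha N_\beta$ be the extrinsic curvatures on the inner and outer sides. The Israel condition \cite{Israel,IS} reads
\begin{align}\label{eq:israel}
K^+_{\alpha\beta}=K^-_{\alpha\beta}-\tfrac12\mu\,\hat g_{\alpha\beta}.
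\end{align}
On each side, the vacuum constraints are $D^\beta K_{\alpha\beta}=D_\alpha K$ and ${}^{(3)}R=K^2-K_{\alpha\beta}K^{\alpha\beta}$. The first is unchanged by (\ref{eq:israel}). The right-hand side of the second changes by $-2\mu K^-+\frac32\mu^2$. Hence
\begin{align}\label{eq:cmc}
K^-=\tfrac34\mu .
\end{align}
With a flat interior, the wall is therefore a hypersurface of constant mean curvature in Minkowski space.

Conversely, take an analytic timelike hypersurface in Minkowski space that obeys (\ref{eq:cmc}). Then $(\hat g,K^+)$ satisfies the vacuum constraints. The Cauchy--Kovalevskaya theorem, applied in Gaussian normal coordinates, gives a vacuum metric with these data in a layer outside any compact part of the wall. We thus obtain an exact solution of the Einstein--Israel equations, with no restriction on symmetry.

Let $S$ be a closed spacelike section of the worldvolume, and let $u$ be its future unit normal within the worldvolume. The null normals of $S$ are $u\pm N$. Taking the trace of (\ref{eq:israel}) over $S$ relates their expansions on the two sides:
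\begin{align}\label{eq:jump}
\theta^+_{u\pm N}=\theta^-_{u\pm N}\mp\mu .
\end{align}
We call $S$ trapped if both $\theta^+$ are negative. By continuity, surfaces just outside the wall are then trapped. Eq.~(\ref{eq:jump}) is exact, and its right-hand side involves only flat geometry.

\subsection{Equation of motion}

We describe the wall by $\bm X(t,\bm n)$, with $t$ the interior Minkowski time. We use the gauge of Refs.~\cite{EHHS,BP}, in which $\dot{\bm X}=-V\bm\nu$ is along the outward spatial normal $\bm\nu$. Define
\begin{align}
g_{ij}=\nabla_i\bm X\cdot\nabla_j\bm X,\quad
\gamma=(1-V^2)^{-1/2},\quad
\cE=\gamma\sqrt{\det g},\quad
\bm A=\nabla_1\bm X\times\nabla_2\bm X,
\end{align}
where the indices refer to an orthonormal frame on the unit sphere. Then $N=\gamma(-V,\bm\nu)$, and $\sigma\cE$ is the energy per unit solid angle.

Eq.~(\ref{eq:cmc}) is equivalent to $\Box_{\hat g}X^\mu=-\frac34\mu N^\mu$. Its components are
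\begin{align}\label{eq:eom}
\partial_t(\cE\dot{\bm X})=\nabla_i\Big(\frac{\det g\;g^{ij}}{\cE}\nabla_j\bm X\Big)+\frac34\mu\bm A,\qquad
\dot\cE=\frac34\mu\,\bm A\cdot\dot{\bm X},
\end{align}
and the gauge conditions are
\begin{align}\label{eq:gauge}
\dot{\bm X}\cdot\nabla_i\bm X=0,\qquad \dot{\bm X}^2+\det g/\cE^2=1 .
\end{align}
The matrix $\det g\,g^{ij}$ is polynomial in $\nabla\bm X$. So Eq.~(\ref{eq:eom}) stays regular when the wall shrinks to a point.

\subsection{Initial condition}

We take
\begin{align}
\bm X(0,\bm n)=\bm n+\bm Z(\bm n),\qquad \dot{\bm X}(0,\bm n)=0,
\end{align}
where $\bm Z$ is a small polynomial of fixed degree. To first order, $\sum_l\zeta_l=\bm n\cdot\bm Z$. An ellipsoid has $\bm Z={\rm diag}(a-1,b-1,c-1)\,\bm n$. The initial wall is far from trapped, since $\theta^+_{u+N}\simeq2$.

For $\bm Z=0$ and $\mu=0$, the solution is $\bm X=R(t)\bm n$ and $\cE=1$, with $\dot R^2=1-R^4$. It reaches $R=0$ with $\dot R=-1$ at $t_0=\int_0^1dR/\sqrt{1-R^4}$.

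Appendix~\ref{app:conv} proves that, for small $\bm Z$ and $\mu$, the solution of (\ref{eq:eom}) exists beyond $t_0$. It is analytic in $t$, $\bm n$, $\mu$ and the coefficients of $\bm Z$. The expansions below therefore hold uniformly through the collapse, together with all their derivatives.

\section{Results}\label{sec:results}

\subsection{Nearly spherical stage}

At first order, the effects of $\mu$ and $\bm Z$ add. The term of order $\mu$ is spherical, so it only shifts the collapse time. For the term of order $\bm Z$ we may set $\mu=0$. Eq.~(\ref{eq:cmc}) then reads $\dot V=(1-V^2)H$, where $H$ is the sum of the principal curvatures of the spatial surface.

For $r=R(t)+\zeta(t,\bm n)$ we have $V=-\dot r$ and $H=2/R-(\Delta+2)\zeta/R^2$ to first order. Each multipole thus obeys
\begin{align}
\ddot\zeta-\frac{4\dot R}{R}\dot\zeta+(l-1)(l+2)R^2\zeta=0 .
\end{align}
This is the problem first considered in Ref.~\cite{Widrow1}. We need its solution in closed form. With $z=1-R^4$, it becomes
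\begin{align}
z(1-z)\zeta_{zz}+\Big(\frac12-\frac z4\Big)\zeta_z+\frac{(l-1)(l+2)}{16}\zeta=0 .
\end{align}
Since $z\propto t^2$ near $t=0$, the solution starting from rest is the one regular at $z=0$:
\begin{align}
\zeta=\zeta_l\;{}_2F_1\Big(-\frac{l+2}4,\frac{l-1}4;\frac12;1-R^4\Big).
\end{align}
Gauss's formula for ${}_2F_1$ at unit argument gives $\zeta(t_0)=T_l\zeta_l$, with $T_l$ as in (\ref{eq:h}). As checks, $T_1=1$, as required for a translation, and $T_0=t_0$, as required for a rescaling. The quadrupole is simply $\zeta=\zeta_2(1+R^4)/2$.

\subsection{Strong-field stage}\label{sec:null}

The deformation stays finite while the radius goes to zero. If $\bm Z=O(\mu)$, the wall is therefore strongly nonspherical by the time its size is $R_s$. We resolve this stage by writing $t=t_0-\mu s$ and measuring lengths in units of $R_s$.

The argument needs only that $\bm Z\to0$ and that $\bm X(t_0)/\mu$ converges smoothly to some $\bm\xi(\bm n)$ as $\mu\to0$. Then $\dot{\bm X}(t_0)\to-\bm n$ and $\cE\to1$. The first condition in (\ref{eq:gauge}) gives $\bm n\cdot\nabla_i\bm\xi=0$, that is,
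\begin{align}\label{eq:xi}
\bm\xi=\nabla h+h\,\bm n,\qquad h=\bm n\cdot\bm\xi .
\end{align}
For $\bm Z=O(\mu)$, this $h$ is the function (\ref{eq:h}), up to $l=0,1$ terms that are removed by spacetime translations. Taylor expansion in $t$ gives
\begin{align}\label{eq:limit}
\frac1\mu\,(t-t_0,\bm X)\ \longrightarrow\ (-s,\ \bm\xi+s\bm n),\qquad
\gamma=\frac{1+o(1)}{\mu^2\det B}.
\end{align}
The limit is a null hypersurface with generators $k=(1,-\bm n)$. It carries equal energy in each solid angle.

At time $-s$, the region not yet reached by the wall is the convex set on which $\bm x\cdot\bm n'<h(\bm n')+s$ for all $\bm n'$. The generator $\bm n$ stays on its boundary as long as $s\ge s_*(\bm n)$, with $s_*$ given by (\ref{eq:sstar}). For $s>s_*$, no two generators meet, and letting $\bm n'\to\bm n$ shows that $B$ is positive definite.

So the limit is embedded to the past of any admissible section. Embeddings of compact sets are stable under small perturbations, and at earlier times the wall is nearly round. Hence the actual wall is also embedded up to that section when $\mu$ is small.

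Now take an admissible section $s=s(\bm n)$ of the limit. Its induced metric is $B^2$. Its outgoing null normal $\ell$, normalized by $\ell\cdot k=-2$, is
\begin{align}
\ell=(1,\bm n)-2\,(0,B^{-1}\nabla s)+|B^{-1}\nabla s|^2k .
\end{align}
The ingoing expansion is $\theta_k=-\tr B^{-1}$. The position $x^\mu$ of any spacelike surface in Minkowski space satisfies $2\Delta_Sx^\mu=\theta_\ell k^\mu+\theta_k\ell^\mu$, where $\Delta_S$ is the Laplacian of the surface. The time component of this identity gives
\begin{align}
\theta_\ell=-2\Delta_Ss+\tr B^{-1}\big(1+|B^{-1}\nabla s|^2\big)=\frac{2\,\cR[s]}{\det B}.
\end{align}

It remains to relate $\ell$ and $k$ to $u\pm N$ on the actual wall. In the rest frame of the wall the section has slope $O(1/\gamma)$, so $u=\gamma(1,\dot{\bm X})+O(1/\gamma)$. It follows that $u-N=2\gamma\,(k+o(1))$. Since $(u+N)\cdot(u-N)=-2$, we also have $u+N=(\ell+o(1))/(2\gamma)$. Inserting these and (\ref{eq:limit}) into (\ref{eq:jump}) yields
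\begin{align}
\theta^+_{u+N}=\mu\Big(\frac{\cR[s]}{R_s}-1+o(1)\Big),\qquad
\theta^+_{u-N}\to-\infty .
\end{align}
For small $\mu$, the section is therefore trapped if $\cR<R_s$ everywhere, and it is not trapped if $\cR>R_s$ somewhere. This establishes the statement of Sec.~\ref{sec:criterion}. The limiting equation $\cR=R_s$ agrees with the null-shell equation of Refs.~\cite{Tod,PTW}.

Two general bounds follow at once. Averaging (\ref{eq:R}) removes the divergence, as in Gibbons's mass formula \cite{Gibbons}:
\begin{align}\label{eq:avg}
\max\cR\ \ge\ \langle\cR\rangle=\tfrac12\big\langle\tr B\,(1+|B^{-1}\nabla s|^2)\big\rangle .
\end{align}
A constant $s$ gives $\cR=s+\frac12(\Delta+2)h$. Hence, for $\langle h\rangle=0$,
\begin{align}\label{eq:bounds}
\langle s_*\rangle\ \le\ R_c\ \le\ \max s_*+\tfrac12\max(\Delta+2)h .
\end{align}

\subsection{Ellipsoidal collapse}

Since $T_2=1/2$, an ellipsoid has $h=\bm n\cdot Q\bm n$ with $Q=\frac12{\rm diag}(a-R_0,b-R_0,c-R_0)$. The quotient in (\ref{eq:sstar}) equals $h-2\,\bm e\cdot Q\bm e$, where $\bm e$ is the unit vector along $\bm n'-\bm n$. Thus $s_*=h-2Q_{\min}$, with $Q_{\min}$ the smallest eigenvalue. Using $(\Delta+2)h=-4h$ in (\ref{eq:bounds}), we find
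\begin{align}
R_0-c\ \le\ R_c\ \le\ 2(R_0-c)+\tfrac12(a-R_0)\ \le\ \tfrac32(a-c).
\end{align}
This is the last row of Table~\ref{tab}.

For spheroids we can do much better. Put $x=\cos\theta$ and $y=1-x^2$. Up to a constant, $h=qx^2$, with $q=(a-c)/2$ for a prolate wall and $q=-(a-c)/2$ for an oblate one. With $w=s-h$, the eigenvalues of $B$ are
\begin{align}
r_\varphi=w,\qquad r_\theta=w+2qy .
\end{align}
For an axisymmetric section, let a prime denote $d/dx$, and define $m(x)$ by
\begin{align}\label{eq:m}
s'=\frac{x-m}{y}\,r_\theta,\qquad\text{or equivalently}\qquad
w'=\frac{x-m}{y}\,w-2qm .
\end{align}
Eq.~(\ref{eq:R}) becomes $\cR=(w+qy)[1+(x-m)^2/y]-[w(x-m)]'$. Eliminating $w'$ with (\ref{eq:m}) leaves
\begin{align}\label{eq:Rm}
\cR=w\,m'+q\,(1-m^2).
\end{align}
Conversely, any smooth odd $m$ with $m(1)=1$ makes the coefficients in (\ref{eq:m}) smooth. Each solution $w$ is then even and defines a smooth section. We may therefore choose $m$ freely.

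\paragraph{Prolate wall.}
Here a section is admissible if $w>0$. For constant $w=w_0$ we have $m=xw_0/r_\theta$, and (\ref{eq:Rm}) gives
\begin{align}\label{eq:barrier}
\cR=q+\frac{w_0^2}{r_\theta}+\frac{3qx^2w_0^2}{r_\theta^2}>q .
\end{align}
Now take any admissible section, axisymmetric or not, and let $w_0=\max w$. At the maximum, $\nabla w=0$ and $\nabla\nabla w\le0$. Second derivatives of $s$ enter (\ref{eq:R}) only through $-\det B\,(B^{-2})^{ij}\nabla_i\nabla_js$. So $\cR$ at that point is at least (\ref{eq:barrier}), and $R_c\ge q$.

For the reverse inequality, fix $\eta>0$ and define $m(x)$ by
\begin{align}
x=\frac{m+\tau}{1+m\tau},\qquad
\tau(m)=\tanh\Big(\frac1{\sqrt\eta}\arctan\frac m{\sqrt\eta}\Big).
\end{align}
This is a smooth odd bijection of $[-1,1]$ with positive derivative. It satisfies $0\le m\le x$ for $x\ge0$, and
\begin{align}
y\,m'=\frac{(1-m^2)(\eta+m^2)}{1+\eta}.
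\end{align}
Solve (\ref{eq:m}) from $w(1)=\varepsilon>0$ towards $x=0$. The source $-2qm$ is nonpositive, so $w>0$. Also $s'\ge0$, so $w\le\varepsilon+qy$. Then (\ref{eq:Rm}) gives
\begin{align}
\cR\le q(1-m^2)(1+\eta+m^2)+\varepsilon\max m'\le q(1+\eta)+\varepsilon\max m' .
\end{align}
Letting $\varepsilon\to0$ and then $\eta\to0$, we conclude that
\begin{align}
R_c=\tfrac12(a-c)\qquad\text{(prolate)}.
\end{align}
The generators deposit their energy uniformly on an axial segment of length $4q$. At threshold the energy per unit length is $1/(8G)$, the critical value found for a cylindrical shell in Ref.~\cite{BIL}.

\paragraph{Oblate wall.}
Use units in which $q=-1$. Then $r_\varphi=s+x^2$ and $r_\theta=s-2+3x^2$, and a section is admissible if $w>2$. For $w_0>2$, define an odd function $m$ and a number $\varrho>0$ by
\begin{align}\label{eq:oblm}
m'=\frac{\varrho+1-m^2}{w_0+x^2},\qquad
\int_0^1\frac{dx}{w_0+x^2}=\int_0^1\frac{dm}{\varrho+1-m^2}.
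\end{align}
The second equation ensures $m(1)=1$. On $[0,1]$, $m'$ is positive and decreasing, so $x\le m\le1$.

Solve (\ref{eq:m}) with $w(0)=w_0$. It can be written as
\begin{align}
(w-2)'=\frac{x-m}{y}(w-2)+\frac{2x(1-mx)}{y}.
\end{align}
The source is nonnegative, so $w>2$ and the section is admissible. Also $s'\le0$, so $w\le w_0+x^2$. Eq.~(\ref{eq:Rm}) then gives $\cR\le\varrho$. As $w_0\to2$, the integral condition becomes
\begin{align}
\frac1{\sqrt2}\arctan\frac1{\sqrt2}=\frac1{\sqrt{\varrho+1}}\,{\rm artanh}\frac1{\sqrt{\varrho+1}},
\end{align}
whose root is $\varrho=1.673\ldots$. Thus $R_c<1.674$.

For a lower bound, take any admissible section and consider a half meridian, $0\le x\le1$. Let $d=\max(2-s,0)$. Admissibility gives $d(0)=0$. Where $d>0$ we have $0<r_\theta\le3x^2$, and hence $\tr B/(2r_\theta^2)\ge(1+2x^2)/(9x^4)$. The integrand of (\ref{eq:avg}) is therefore at least
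\begin{align}
1+2x^2-d+\frac{(1+2x^2)\,y}{9x^4}\,d'^2 .
\end{align}
We use $\int_0^1d\,dx=\int_0^1(1-x)d'\,dx$ and minimize pointwise over $d'$. This gives $R_c\ge\frac53-\frac94I$, where
\begin{align}
I=\int_0^1\frac{x^4(1-x)\,dx}{(1+x)(1+2x^2)}
=-\frac5{12}+\frac23\ln2-\frac{\ln3}{12}+\frac{\arctan\sqrt2}{12\sqrt2}=0.01017\ldots
\end{align}
Restoring units, we have
\begin{align}
1.643<\frac{2R_c}{a-c}<1.674\qquad\text{(oblate)},
\end{align}
which is the second row of Table~\ref{tab}.

\subsection{Collapse fraction}\label{sec:fraction}

In this subsection we assume that the exterior is asymptotically flat and obeys cosmic censorship, and we use Penrose's argument \cite{Penrose}. A trapped section lies inside the event horizon, so the horizon meets the shell on an earlier section. That section has larger area, because $\det B$ increases with $s$. The area theorem \cite{HE} then bounds the fraction $f=M_{\rm BH}/M$:
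\begin{align}\label{eq:f}
f^2\ge\langle\det B\rangle/R_s^2 .
\end{align}

For small $h/R_s$, we solve $\cR[s]=R_s$ with $s=R_s+s_1+s_2+\cdots$. The linearized operator is $1-\Delta$, which is invertible, so the solution exists by the implicit function theorem. It is a limit of trapped sections, obtained by lowering the right-hand side slightly. With $\Lambda_l=l(l+1)$ and $h_l=T_l\zeta_l$, the first-order equation and the average (\ref{eq:avg}) give
\begin{align}
s_1=\sum_l\frac{\Lambda_l-2}{2(\Lambda_l+1)}\,h_l,\qquad
\langle s_2\rangle=-\frac{\langle|\nabla s_1|^2\rangle}{R_s}.
\end{align}
Integration by parts gives $\langle\det B\rangle=\langle s^2+(s+\frac12h)(\Delta+2)h\rangle$. Hence
\begin{align}\label{eq:f2}
f\ge1-\frac38\sum_{l\ge2}\frac{\Lambda_l(\Lambda_l-2)(2\Lambda_l-1)}{(\Lambda_l+1)^2}\,
\frac{T_l^2\langle\zeta_l^2\rangle}{R_s^2}+O\Big(\frac{h^3}{R_s^3}\Big).
\end{align}
For either type of spheroid, $\langle h^2\rangle=(a-c)^2/45$. To this order,
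\begin{align}
f\ge1-\frac{11}{245}\Big(\frac{a-c}{R_s}\Big)^2 .
\end{align}
These are also upper bounds on the energy that gravitational waves can carry away.

For oblate walls no expansion is needed. Appendix~\ref{app:oblate} shows that
\begin{align}\label{eq:85}
f>0.85\qquad\text{for all }a-c<1.19R_s .
\end{align}
Prolate walls behave differently near threshold. By (\ref{eq:barrier}), a trapped section has $w_0^2/(w_0+2q)<R_s-q$. It becomes a thin spindle as $q\to R_s$, and (\ref{eq:f}) loses its force there.

\subsection{Larger deformations}

The coefficient $T_l$ vanishes exactly when $l=3,7,11,\dots$. Let $\bm Z=\epsilon F\bm n$, where $F$ contains only these multipoles. By (\ref{eq:xi}), the whole first-order displacement at $t_0$ vanishes, including its tangential part. Thus, for some constant $s_0$,
\begin{align}
\bm X(t_0)=\mu s_0\,\bm n+\epsilon^2\bm X^{(2)}+O(\epsilon^3,\epsilon\mu,\mu^2).
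\end{align}
Sec.~\ref{sec:null} now applies with $\epsilon^2/\mu$ fixed and $h=\epsilon^2h^{(2)}$, where $h^{(2)}=\bm n\cdot\bm X^{(2)}$. Since $R_c[h^{(2)}]$ is finite by (\ref{eq:bounds}), the wall is trapped for
\begin{align}\label{eq:sqrt}
\epsilon=C\,(R_s/R_0)^{1/2},
\end{align}
for every $C$ below a positive constant that depends on $F$.

The function $h^{(2)}$ is quadratic in the odd function $F$ and covariant under rotations and reflections. It therefore contains only finitely many multipoles, all even. Since $T_l\ne0$ for even $l$, we can cancel it by adding a term $\epsilon^2F^{(2)}\bm n$ to the initial shape. The form (\ref{eq:xi}) then forces $\bm X^{(2)}=0$. For these adjusted walls, the exponent in (\ref{eq:sqrt}) improves to $1/3$. In both families, the initial deformation can exceed the Schwarzschild radius by an arbitrarily large factor.

\section{Discussion}\label{sec:discussion}

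We have derived a criterion, Eq.~(\ref{eq:crit}), for a nonspherical thin wall to be trapped before it intersects itself. For spheroids, the critical axis ratio at small $\mu=8\pi G\sigma R_0$ is
\begin{align}\label{eq:ratio}
\frac ac\simeq1+2\mu\quad\text{(prolate)},\qquad
\frac ac\simeq1+1.2\,\mu\quad\text{(oblate)}.
\end{align}
The tolerated ellipticity thus grows in proportion to the tension and the radius. The size of the deformation alone does not decide the outcome, since each multipole is weighted by $T_l$ and some of the weights vanish. This should be taken into account when estimating the PBH abundance from a distribution of shapes.

The nonspherical simulations of Ref.~\cite{Kitajima} have $v=0.16M_{\rm pl}$ and $R_0=10v^{-1}$. For $\lambda=1$, this means $\mu\simeq0.24$ and $R_0\simeq7\delta_{\rm DW}$. Those walls are too thick and too deformed for our limit to apply quantitatively. A naive use of (\ref{eq:ratio}) gives about 1.5 for prolate and 1.3 for oblate walls. The simulations find black holes at $a/c=1.5$ in both cases, with a strongly deformed horizon in the prolate case and a reduced one in the oblate case. There is no conflict, because our condition is only sufficient for a black hole.

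Three points remain open. First, the threshold is sharp for sections of the smooth wall, but trapped surfaces can also appear later in the exterior \cite{PTW}. Locating the boundary between collapse and dispersal requires following the field through the caustics.

Second, our exact solutions consist of the flat interior and a vacuum layer outside the wall. We have not proved that this layer extends to an asymptotically flat spacetime. The insensitivity of the result to interior gravitational waves is supported only by the estimate in Appendix~\ref{app:validity}.

Third, cosmic expansion and a potential bias affect the early motion. We expect them to change $M$ and $T_l$, and in particular to move the zeros of $T_l$, while leaving the function $R_c[h]$ as it is.

\appendix

\section{Convergence of the expansion}\label{app:conv}

Let $U=(\bm X,\nabla\bm X,\cE\dot{\bm X},\cE)$, regarded as a set of Cartesian tensor fields on the sphere. Eq.~(\ref{eq:eom}) takes the form
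\begin{align}
\dot U=\nabla P_1(U)+P_2(U;\mu).
\end{align}
Here $P_1$ and $P_2$ are rotation-covariant polynomials in $U$, $1/\cE$ and $\bm n$, and $\nabla P_1$ stands for a gradient or a divergence. The spherical solution $U_0$ at $\mu=0$ obeys $\ddot R=-2R^3$, so it is analytic for all real $t$.

Let $J_i$ be the rotation generators, acting on both the argument and the indices of a tensor field $Y$. Define
\begin{align}
\|Y\|_\rho=\sum_{k\ge0}\frac{\rho^k}{k!}\sum_{i_1,\dots,i_k}\sup|J_{i_1}\cdots J_{i_k}Y| .
\end{align}
By the Leibniz rule, this norm is submultiplicative. It is finite on polynomials. It is independent of $\rho$ on rotation-invariant fields, such as $\bm n$ and $U_0$.

The $J_i$ commute with $\nabla$, and $|\nabla Y|\le C(|Y|+\sum_i|J_iY|)$. Therefore $\|\nabla Y\|_\rho\le C(1+\partial_\rho)\|Y\|_\rho$. Since the norm is convex in $\rho$,
\begin{align}
\|\nabla Y\|_{\rho'}\le\frac{2C}{\rho-\rho'}\|Y\|_\rho\qquad(0<\rho-\rho'\le1).
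\end{align}
Write the equation for $W=U-U_0$ as $\dot W=\mathcal F(W,t)$. On the ball $\|W\|_\rho\le\frac12$ we can expand $1/\cE$ in a geometric series. For $t$ near $[0,t_0+1]$, this gives
\begin{align}\label{eq:lip}
\|\mathcal F(W)-\mathcal F(\tilde W)\|_{\rho'}\le\frac{C'}{\rho-\rho'}\|W-\tilde W\|_\rho,\qquad
\|\mathcal F(0)\|_\rho\le C'|\mu| ,
\end{align}
with $C'$ independent of $\rho$.

We now use the abstract Cauchy--Kovalevskaya theorem \cite{Nishida}. Under the bounds (\ref{eq:lip}), data with $\|W\|_\rho\le\frac14$ have a unique solution with $\|W\|_{\rho-1}\le\frac12$ for a time $\Delta t$ that depends only on $C'$. The solution is a uniform limit of successive approximations, so it is holomorphic in $t$ and in the parameters.

Start with $\rho>(t_0+1)/\Delta t+2$. The initial data are holomorphic in the coefficients of $\bm Z$ in this norm, because $\cE(0)$ is the square root of one plus a small polynomial. After each step, $W$ depends continuously on $(\bm Z,\mu)$ and vanishes at $(0,0)$. Shrinking the parameter range therefore restores $\|W\|\le\frac14$. Finitely many steps reach $t_0+1$ with $\rho>0$, which proves the claimed analyticity.

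For short times, the solution coincides by uniqueness with the local analytic solution of (\ref{eq:cmc}) in our gauge. Hence (\ref{eq:gauge}) holds for short times, and by analyticity for all times.

\section{Validity check}\label{app:validity}

This appendix contains order-of-magnitude estimates for the two idealizations of Sec.~\ref{sec:model}. They are not used in the derivation.

At radius $r$, the curvature of the wall in its rest frame is $\gamma/r\sim R_0^2/r^3$. The thin-wall description holds down to $r\sim R_s$ if $R_s\gg(\delta_{\rm DW}R_0^2)^{1/3}$ \cite{Widrow2,DK}. Together with $\mu\ll1$, this gives the window
\begin{align}
\Big(\frac{M_{\rm pl}}v\Big)^{3/2}\ll\frac{R_0}{\delta_{\rm DW}}\ll\Big(\frac{M_{\rm pl}}v\Big)^2 .
\end{align}
It lies well above the spherical threshold $R_0/\delta_{\rm DW}\sim(M_{\rm pl}/v)^{3/4}$ of Refs.~\cite{DK,Kitajima}.

For generic initial data, the wall radiates gravitational waves inward. Set $R_0=1$ and let $\epsilon$ be the amplitude of the deformation. By the Gauss equation, the Weyl tensor jumps across the wall by about $G\sigma K_{\alpha\beta}$. In the rest frame, the helicity-two part of this jump is at most of order $\mu\gamma\epsilon/r^2$, and it varies over a proper time $r/\gamma$.

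At radius $r$, the wall thus launches a wave of strain $\mu\epsilon r^2$ and wavelength $r/\gamma^2\sim r^5$. This wave carries a fraction $\mu\epsilon^2r$ of the wall energy. It runs ahead of the wall, passes through the center, and meets the wall again at $r'\sim r^5$. Its strain there is at most $\mu\epsilon r'^{-2/5}$, and it displaces the wall by about $\mu\epsilon r'^{3/5}$.

For $\mu\lesssim r'\lesssim1$, the strain is below $\epsilon\mu^{3/5}$ and the displacement is below $\epsilon R_s$. Both are negligible in all the limits we have taken.

\section{Collapse fraction for oblate walls}\label{app:oblate}

We use the sections (\ref{eq:oblm}), with $q=-1$. The number $\varrho$ increases continuously with $w_0$ and is unbounded. So for any $R_s>1.674$ we can choose $w_0>2$ with $\varrho$ arbitrarily close to $R_s$ from below. By (\ref{eq:f}), it suffices to bound $\langle r_\theta r_\varphi\rangle/\varrho^2$.

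First, we show that $\varrho\le w_0-0.3$. Put $z=0.35-x^2$ and $D=w_0+0.35$. Then $\langle z\rangle=1/60$, $\langle z^2\rangle<0.09$, $z\ge-0.65$ and $D^2-z^2\ge5.1$. Hence
\begin{align}
\int_0^1\Big(\frac1{w_0+x^2}-\frac1{w_0+0.7-x^2}\Big)dx
=\frac2{D^2}\Big\langle z+\frac{z^3}{D^2-z^2}\Big\rangle
\ge\frac2{D^2}\Big(\frac1{60}-\frac{0.65\times0.09}{5.1}\Big)>0 .
\end{align}
Comparison with (\ref{eq:oblm}) gives the claim.

Next, regard $m^2$ as a function of $x^2$. Its derivative $(m/x)\,m'$ is decreasing, so it is concave. By (\ref{eq:oblm}), $m'$ is then a product of two positive, decreasing, convex functions of $x^2$, and so it is convex in $x^2$. The same holds for $m/x=\int_0^1m'(\alpha x)\,d\alpha$. Comparing with the chord between $x=0$ and $x=1$ gives
\begin{align}
m-x\le\chi\,xy,\qquad \chi=m'(0)-1=\frac{\varrho+1-w_0}{w_0}\le\frac{0.7}{w_0}.
\end{align}
Eq.~(\ref{eq:m}) now gives $-s'\le\chi x\,(w_0-2+3x^2)$, and hence $s\ge w_0-0.35x^2$. Therefore
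\begin{align}
\langle r_\theta r_\varphi\rangle\ge\big\langle(w_0-2+2.65x^2)(w_0+0.65x^2)\big\rangle\ge w_0^2-0.9w_0-0.09 .
\end{align}
Dividing by $\varrho^2\le(w_0-0.3)^2$ and using $w_0>2$, we obtain
\begin{align}
f^2\ge1-\frac{0.3w_0+0.18}{(w_0-0.3)^2}>0.73,
\end{align}
which proves (\ref{eq:85}).

\end{document}
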